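\documentclass[english]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ll}{L^1_{\mathrm{loc}}}

\begin{document}

\title[John--Nirenberg and Harnack inequalities]{John--Nirenberg and Harnack inequalities for doubly nonlinear equations with general growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions to homogeneous doubly nonlinear equations $\partial_tu=\dive(uA)$, where $A$ depends on $D\log u$ and measurably on space and time.
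Harnack's inequality is shown to hold without any relation between the lower and the upper growth of the equation.
For $A\in\partial H(D\log u)$, with $H$ convex, it holds if and only if $H$ is superlinear and the logarithmic integral of its radial majorant converges.
We also prove a parabolic John--Nirenberg inequality for logarithms of supersolutions with a decay rate that depends neither on $H$ nor on the dimension.
For doubling $H$ this gives a Harnack inequality of Li--Yau type for measurable coefficients, with an exponent of the optimal order in the dimension.
\end{abstract}

\maketitle

\section{Introduction}

In the proof of Harnack's inequality, the John--Nirenberg lemma~\cite{JN} is the step that connects positive and negative powers of a solution.
Moser~\cite{Moser64} found its parabolic form, and Trudinger~\cite{Trudinger} extended the method to
\begin{equation}\label{eq.tru}
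\partial_t(w^{p-1})-\dive(|Dw|^{p-2}Dw)=0,\qquad 1<p<\infty .
\end{equation}
Other proofs of the parabolic lemma were given by Fabes and Garofalo~\cite{FG} and by Aimar~\cite{Aimar}.
Kinnunen, Myyryl\"ainen and Yang~\cite{KMY} developed it for the rectangles of dimensions $r^n\times r^p$ that belong to \eqref{eq.tru}.
In this approach the growth of the equation determines a geometry, and a covering argument is carried out in that geometry.
The purpose of this paper is to find out which assumptions on the growth are really needed.

The function $u=w^{p-1}$ satisfies
\begin{equation}\label{eq.main}
\partial_tu-\dive(uA)=0,
\end{equation}
with $A=DH(D\log u)$ and $H(\xi)=(p-1)^{1-p}|\xi|^p/p$.
Any convex Hamiltonian $H$ gives an equation whose solutions may be multiplied by positive constants.
These equations are the gradient flows of the entropy for general transport costs, see Agueh~\cite{Agueh} and Caillet and Santambrogio~\cite{CS}.
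We allow measurable coefficients and assume only that $v=\log u$ satisfies
\begin{equation}\label{eq.structure}
A\cdot Dv\ge g(|Dv|)+h^*(|A|),
\qquad h^*(z)=\sup_{r\ge0}(rz-h(r)).
\end{equation}
Here $g,h:[0,\infty)\to[0,\infty)$ vanish at the origin, $h$ is convex,
\begin{equation}\label{eq.growth}
\lim_{r\to\infty}\frac{g(r)}r=\infty
\qquad\text{and}\qquad
\int_1^\infty\frac{\log(1+h(r))}{r^2}\,dr<\infty .
\end{equation}
Condition \eqref{eq.structure} holds for $A\in\partial_\xi F(x,t,u,Dv)$ whenever $F$ is convex in $\xi$ and $g(|\xi|)\le F\le h(|\xi|)$.
Examples are
\[
F=\sum_{i=1}^n|\xi_i|^{p_i},\qquad F=|\xi|^{p(x,t)}
\qquad\text{and}\qquad F=|\xi|^p+a(x,t)|\xi|^q,
\]
where the exponents lie in an arbitrary compact subset of $(1,\infty)$ and the functions $p(x,t)$ and $0\le a(x,t)\le1$ are only measurable.

Harnack's inequality for \eqref{eq.tru} has been extended to doubling measures by Kinnunen and Kuusi~\cite{KK}, and Elenius and Kinnunen~\cite{EK} have characterized the metric spaces in which it holds.
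The results closest to ours concern the first example above.
They are due to Ciani, Henriques, Savchenko and Skrypnik~\cite{CHSS} and to Ciani, Galeotti and Skrypnik~\cite{CGS}, and they use the dilations under which that equation is invariant.
No such dilations exist under \eqref{eq.structure}.
We also recall that for elliptic equations with a nonlinearity depending on $Du$, a large gap between the lower and the upper growth allows unbounded solutions, see Giaquinta~\cite{Giaquinta}.

Theorem~\ref{thm.harnack} shows that \eqref{eq.structure} and \eqref{eq.growth} imply Harnack's inequality for nonnegative weak solutions.
No relation between $g$ and $h$ is assumed, and the solution is not assumed to be bounded from above or away from zero.
Neither condition in \eqref{eq.growth} can be relaxed.
In fact, Theorem~\ref{thm.iff} states that the equation with $A\in\partial H(Dv)$ satisfies Harnack's inequality if and only if \eqref{eq.growth} holds for the radial minorant and majorant of $H$.
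Thus growth of order $\exp(|\xi|^\alpha)$ is admissible exactly when $\alpha<1$.

Then we turn to estimates that are uniform over all scales and Hamiltonians.
Let $H$ be even, let $L$ be its convex conjugate, and assume that
\begin{equation}\label{eq.matched}
A\cdot Dv\ge H(Dv/\Lambda)+L(A/\Lambda)
\end{equation}
for some $\Lambda\ge1$.
For powers this is the usual ellipticity condition.
Theorem~\ref{thm.JN} is a John--Nirenberg inequality with a time lag for the logarithm of a supersolution in the whole space, with the bound
\[
\exp\Bigl(n-\frac{\lambda}{C\Lambda^2}\Bigr)
\]
for the distribution function and an absolute constant $C$.
If $H(2\xi)\le c_HH(\xi)$, it leads to
\[
u(x,s)\le\Bigl(\frac{et}s\Bigr)^{Cn}
\exp\Bigl((t-s)L\Bigl(120\Lambda\frac{y-x}{t-s}\Bigr)\Bigr)u(y,t),
\qquad 0<s<t,
\]
with $C=C(\Lambda,c_H)$, see Theorem~\ref{thm.LY}.
For model equations, estimates of this form with explicit constants follow from the maximum principle, see Li and Yau~\cite{LY}, Auchmuty and Bao~\cite{AB} and Jeffres and Li~\cite{JL}.
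That method does not apply to measurable coefficients.
The heat kernel shows that the order $n$ of the exponent is optimal, and Example~\ref{ex.doubling} shows that $C$ cannot be independent of $c_H$.
For comparison, Xie~\cite{Xie} has recently shown by a combinatorial argument that the classical John--Nirenberg inequality on cubes is dimension-free.

Our proofs use no Calder\'on--Zygmund decomposition.
In Section~\ref{sec.local} we repeat a single step of Moser's iteration and truncate again after each step.
In Section~\ref{sec.global} we build a probability density out of a superlevel set and move it to a fixed density.
The logarithm of a supersolution was earlier estimated along trajectories by Niebel and Zacher~\cite{NZ}, who obtained a weak $L^1$ bound as in \cite{Moser71}.
For $p=2$, the cost of our curves of densities is the action in the Schr\"odinger problem, see~\cite{CGP}.
The mean value inequalities are adaptations of the iterations of Moser~\cite{Moser64} and Nash~\cite{Nash}, the latter combined with exponential weights as in Davies~\cite{Davies} and Fabes and Stroock~\cite{FS}.

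\section{Definition and properties of weak solutions}

Let $\Omega\subset\R^n$ be a domain and $\Omega_T=\Omega\times(0,T)$.
We write $D$ for the spatial gradient and $\nabla$ for the gradient in all variables.
A single integral sign refers to space and a double one to space-time.
The closed $d$-neighbourhood of a compact set $S$ is denoted by $S_d$.
The functions $g$ and $h$ satisfy \eqref{eq.growth}, except where its necessity is proved.

A Young function is an even convex function $H:\R^n\to[0,\infty)$ with $H(0)=0$ and $H(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.
Its conjugate $H^*$ is again a Young function.
We often use the inequalities $|a\cdot\xi|\le H(\xi)+H^*(a)$ and $H(\theta\xi)\le\theta H(\xi)$ for $0\le\theta\le1$.
By the Sobolev and H\"older inequalities, functions with compact support satisfy
\begin{equation}\label{eq.sobolev}
\|f\|_{L^\kappa(\R^{n+1})}\le C(n)\Bigl(\esssup_t\int|f|+\iint|Df|\Bigr),
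\qquad \kappa=1+\frac1n .
\end{equation}

For $u\ge0$ and a measurable vector field $A$, we write $v=\log u$, $Dv=Du/u$ and $E=A\cdot Dv$, with $A=Dv=0$ on $\{u=0\}$.
Condition \eqref{eq.structure} gives $|A|+|Dv|\le E+C$.
The following definition says that functions of the solution may be used as test functions.

\begin{definition}\label{def.solution}
Let $u\ge0$, assume that $u$, $Du$ and $uE$ are locally integrable in an open subset of $\R^{n+1}$, and assume that \eqref{eq.structure} holds almost everywhere.
We call $u$ a weak solution of \eqref{eq.main} if
\begin{equation}\label{eq.weak}
\iint uA\cdot D\bigl(\omega(\zeta,u)\bigr)=\iint\partial_t\zeta\int_0^u\partial_1\omega(\zeta,r)\,dr
\end{equation}
for every compactly supported Lipschitz function $0\le\zeta\le1$ and every $\omega\in C^1([0,1]\times[0,\infty))$ such that $\omega(0,\cdot)=0$ and $\partial_2\omega(\cdot,r)=0$ for $r$ outside a compact subset of $(0,\infty)$.
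We call $u$ a weak supersolution if \eqref{eq.weak} holds with $\ge$ whenever $\omega\ge0$.
\end{definition}

\begin{lemma}\label{lem.mollify}
Let $u$ be as in the first sentence of Definition~\ref{def.solution} and satisfy \eqref{eq.main} in the sense of distributions.
If $uG(Dv)+uG^*(A/c)\in\Ll$ for some Young function $G$ and some $c>0$, then $u$ is a weak solution.
The same holds for supersolutions.
\end{lemma}

\begin{proof}
The space-time mollifications $u_\eps$ and $(uA)_\eps$ satisfy \eqref{eq.weak} in place of $u$ and $uA$.
The only term whose convergence is not immediate is $\partial_2\omega(\zeta,u_\eps)(uA)_\eps\cdot Du_\eps$.
Where it is nonzero, $u_\eps$ is positive and bounded.
By the inequalities of Young and Jensen,
\[
\frac{|(uA)_\eps\cdot Du_\eps|}{cu_\eps}
\le u_\eps G\Bigl(\frac{Du_\eps}{u_\eps}\Bigr)+u_\eps G^*\Bigl(\frac{(uA)_\eps}{cu_\eps}\Bigr)
\le\bigl(uG(Dv)+uG^*(A/c)\bigr)_\eps .
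\]
The right-hand side converges in $\Ll$, and the claim follows from Vitali's theorem.
\end{proof}

Under \eqref{eq.matched} we may take $G=H(\cdot/\Lambda)$ and $c=\Lambda^2$, so that every distributional solution with $u,Du,uE\in\Ll$ is a weak solution.
Under \eqref{eq.structure} with a superlinear $h$, it suffices to have in addition $uh(|Dv|)\in\Ll$.
We do not consider distributional solutions that fail \eqref{eq.weak}.

The integral condition in \eqref{eq.growth} is needed only for the next lemma.
Given $b\ge1$, let $P(s)>0$ be the solution of $h(bP)+P=e^s$.
By Fubini's theorem and \eqref{eq.growth},
\[
W(\sigma)=\int_\sigma^\infty\frac{ds}{P(s)}=\int_{P(\sigma)}^\infty\frac{\log(h(br)+r)-\sigma}{r^2}\,dr<\infty .
\]
In particular, $W(\sigma)\to0$ as $\sigma\to\infty$.

\begin{lemma}\label{lem.cutoff}
Let $S$ be a compact subset of $\R^n$ or $\R^{n+1}$, $0<\theta<1$ and $\sigma\ge0$.
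There exists a Lipschitz function $0\le\zeta\le1$, with $\zeta=1$ on $S$, such that
\begin{equation}\label{eq.cutoff}
h\Bigl(\frac{b|\nabla\zeta|}\zeta\Bigr)+\frac{|\nabla\zeta|}\zeta\le e^\sigma\zeta^{-\theta}
\end{equation}
almost everywhere in $\{\zeta>0\}$, and
$\theta\dist(\cdot,S)=W(\sigma)-W(\sigma-\theta\log\zeta)$ in this set.
In particular, $\supp\zeta\subset S_{W(\sigma)/\theta}$.
\end{lemma}

\begin{proof}
Define $m(r)$ for $0\le r<W(\sigma)/\theta$ by $\theta r=W(\sigma)-W(\sigma+\theta m(r))$, and let $m=\infty$ for larger $r$.
Then $m'=P(\sigma+\theta m)$, so that $\zeta=\exp(-m(\dist(\cdot,S)))$ satisfies \eqref{eq.cutoff}.
It is continuous and $|\nabla\zeta|\le e^\sigma$.
\end{proof}

We take $b=2$ until the end of Section~\ref{sec.harnack}.
Constants cannot be added to solutions, so some care is needed in testing with powers of $u$.

\begin{lemma}\label{lem.chain}
Let $u$ be a weak solution with $u^a\in\Ll$ for some $a\ne0$.
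Then $u^aE\in\Ll$, and $u^{qa}\in\Ll$ for every $q\ge1$.
If $\psi\in C^2(\R)$ and $|\psi'(s)|+|\psi''(s)|\le Ce^{as}$, then $D\psi(v)=\psi'(v)Dv$ and
\begin{equation}\label{eq.chain}
\partial_t\psi(v)=\dive(\psi'(v)A)+(\psi'(v)-\psi''(v))E
\end{equation}
in the sense of distributions.
If $u$ is a weak supersolution and $0<a<1$, then $u^aE\in\Ll$, and \eqref{eq.chain} holds with $\ge$ for such $\psi$ provided that $\psi'\ge0$.
\end{lemma}

\begin{proof}
Let $S$ be compact and take $\zeta$ from Lemma~\ref{lem.cutoff}, with $\sigma$ so large that $\supp\zeta$ is in the domain of $u$.
Let $0\le\chi\le1$ be continuous, supported in $(\frac12,3)$ and equal to one on $[1,2]$.
By \eqref{eq.structure} and \eqref{eq.cutoff},
\begin{equation}\label{eq.young}
|A||D\zeta|/\zeta\le\tfrac12E+\tfrac12e^\sigma\zeta^{-\theta}.
\end{equation}

Suppose that $a>1$, and choose $\theta<a-1$.
For $k\ge1$ we test with $\omega=\int_0^{u\zeta/k}\chi(r)\,dr/r$.
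Its gradient is $\chi(u\zeta/k)(Dv+D\zeta/\zeta)$.
The inner integral in \eqref{eq.weak} is at most $u/\zeta$, and it vanishes if $u\zeta\le k/2$.
Hence
\[
\iint_{S\cap\{k\le u\le2k\}}uE
\le C\iint_{\{u\zeta>k/2\}}u\zeta^{-\theta}
\le C\iint_{\supp\zeta\cap\{u>k/2\}}u^{1+\theta}k^{-\theta}.
\]
Suppose that $a<1$.
For $k\le1$ we test with $\omega=\int_{u/(k\zeta)}^\infty\chi(r)\,dr/r$, whose gradient is $-\chi(u/(k\zeta))(Dv-D\zeta/\zeta)$.
Up to an additive constant, which does not contribute, the inner integral in \eqref{eq.weak} equals $-k\int_{u/(k\zeta)}^\infty\chi\,dr$.
Both expressions vanish unless $u<3k\zeta$.
Using only that $u$ is a supersolution, we obtain
\[
\iint_{S\cap\{k\le u\le2k\}}uE\le Ck\,|\supp\zeta\cap\{u<3k\}| .
\]
To justify the two tests, replace $\omega(\zeta,r)$ by $\omega(\zeta,T_M(r))$, where $T_M>0$ is smooth, constant near $0$ and $\infty$, equal to $r$ on $[1/M,M]$, and $0\le rT_M'\le T_M$.
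For $M>3$ the integrands are bounded by $C(uE+u^{1+\theta})$ in the first case and by $C(uE+1)$ in the second, by \eqref{eq.young}.
Thus we may let $M\to\infty$.

Multiplying by $k^{a-1}$ and summing over dyadic $k$ shows that $u^aE\in\Ll$.
If $\psi'$ has compact support, then \eqref{eq.chain} is \eqref{eq.weak} with $\omega=\zeta\psi'(\log u)/u$.
In general, we multiply $\psi'$ by smooth cutoff functions with bounded derivatives and apply dominated convergence.
This also gives the formula for $D\psi(v)$.
Finally, for a solution, \eqref{eq.chain} with $\psi(s)=e^{as}$ shows that $\int u^a\zeta$ is bounded in time.
By \eqref{eq.sobolev} we have $u^{\kappa a}\in\Ll$, and this can be repeated.
\end{proof}

We call $t$ a good time if it is a Lebesgue point of $t\mapsto u(\cdot,t)\in\Ll(\Omega)$.
Almost every time is good.
Differential inequalities in time are understood in the integrated form between good times.

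\section{A local John--Nirenberg inequality}\label{sec.local}

In this section $u$ is a weak supersolution in $\Omega_T$.
Here and in the next section, constants depend on $n$, $g$, $h$ and the sets involved, but not on $u$ or $A$.

Let $\Theta(s)=1/(1+e^{-s})$.
Then $\Theta(s)\le e^s$, $\Theta'=\Theta(1-\Theta)$ and $|\Theta''|\le\Theta'$.
For $0<q\le\frac12$ and $\lambda\in\R$, let
\begin{equation}\label{eq.f}
f=\Theta(q(v-\lambda))\qquad\text{and}\qquad f'=qf(1-f),
\end{equation}
so that $Df=f'Dv$.
Lemma~\ref{lem.chain} and Young's inequality give
\begin{equation}\label{eq.energy}
\frac d{dt}\int f\zeta\ge\int f\,\partial_t\zeta
+\frac12\int f'\Bigl(g(|Dv|)-h\Bigl(\frac{2|D\zeta|}\zeta\Bigr)\Bigr)\zeta .
\end{equation}
We first show that a small level set produces one of a definite size, at a logarithmic cost in the level.

\begin{lemma}\label{lem.small}
Let $S$ be compact and $S_d\subset\Omega_T$.
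There exist $\delta_*>0$ and $C$ such that
\[
|S\cap\{\pm v>\lambda\}|\ge\delta
\quad\text{implies}\quad
|S_d\cap\{\pm v>\lambda-C\log\tfrac1\delta\}|\ge\delta_*
\]
for either sign, every $\lambda\in\R$ and every $0<\delta\le1$.
\end{lemma}

\begin{proof}
We may assume that $\delta<\delta_*$.
Let $\nu=1/(3n+3)$ and $\ell=\log(1/\delta)$.
Suppose that $S'\subset S_{d/2}$ is compact and $|S'\cap\{v>\lambda\}|\ge\delta$.
Take $\zeta$ from Lemma~\ref{lem.cutoff} for $S'$, with $\theta=\frac12$ and $\sigma=\nu\ell$.
It is supported in $S_d$ if $\delta_*$ is small.
We integrate \eqref{eq.energy}, with $q=\frac12$, from an arbitrary good time to $T$.
Since $f'\le f$ and $r\le g(r)+C$, we obtain
\[
\esssup_t\int f\zeta+\iint|D(f\zeta)|\le C\delta^{-\nu}\iint f\zeta^{1/2}.
\]
As $1/\kappa=1-3\nu$, inequality \eqref{eq.sobolev} implies
\[
\tfrac12\delta^{1-3\nu}\le\|f\zeta\|_\kappa
\le C\delta^{-\nu}\bigl(|\{f>\delta\}\cap\{\zeta>\delta^2\}|+\delta|S_d|\bigr).
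\]
Consequently, if $\delta_*$ is small,
\begin{equation}\label{eq.step}
|S'_r\cap\{v>\lambda-2\ell\}|\ge\delta^{1-\nu},
\qquad\text{where}\quad r=2\int_{\nu\ell}^{(1+\nu)\ell}\frac{ds}{P(s)} .
\end{equation}

Starting from $S$, we repeat \eqref{eq.step} with $\ell_j=(1-\nu)^j\ell$ as long as $\ell_j>\log(1/\delta_*)$.
The intervals $[\nu\ell_j,(1+\nu)\ell_j]$ have overlap bounded in terms of $n$.
Thus the sum of the radii is at most $C(n)W(\nu\log(1/\delta_*))$, which is less than $d/2$ for small $\delta_*$, and all the sets remain in $S_{d/2}$.
The last set has measure at least $\delta_*$, and the level has decreased by at most $2\sum_j\ell_j\le2\ell/\nu$.

For the other sign we use $1-f$ in place of $f$.
Since $f'\le1-f$, it suffices to integrate \eqref{eq.energy} from $0$ to an arbitrary good time.
\end{proof}

The next lemma connects the past with the future.
This is where $g$ has to be superlinear.

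\begin{lemma}\label{lem.cross}
Let $\Omega'\Subset\Omega$ be a Lipschitz domain, $0<t_*<T$ and $\delta>0$.
There exists $M$, depending also on $\delta$, such that $\lambda-\mu\le M$ whenever
\[
|(\Omega'\times(0,t_*))\cap\{v>\lambda\}|\ge\delta
\quad\text{and}\quad
|(\Omega'\times(t_*,T))\cap\{v<\mu\}|\ge\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $q=4/(\lambda-\mu)\in(0,\frac12]$.
Let $f=\Theta(q(v-\frac12(\lambda+\mu)))$.
Then $f>\frac78$ on the first set and $f<\frac18$ on the second.
Take a spatial cutoff function $\zeta$ for $\overline{\Omega'}$ from Lemma~\ref{lem.cutoff}, supported in $\Omega$, with $|\supp\zeta\setminus\Omega'|\le|\Omega'|/8$.
Let $m(t)$ be the average of $f(\cdot,t)$ over $\Omega'$ and $Z(t)=|\Omega'|^{-1}\int f\zeta$, so that $m\le Z\le m+\frac18$.
For every $N$ we have $g(r)\ge2Nr-C_N$.
Since $f'\le q$, estimate \eqref{eq.energy} gives
\[
Z'\ge\frac N{|\Omega'|}\int_{\Omega'}|Df|-qC_N'.
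\]
Suppose that $qC_N'T\le\frac14$.
Then $Z(t)\ge Z(s)-\frac14$ for good times $s<t$, and Poincar\'e's inequality implies
\[
\iint_{\Omega'_T}|f-m|\le C\iint_{\Omega'_T}|Df|\le\frac CN .
\]
Fix $N$ with $C/N<\delta/8$.
Then there are good times $s<t_*<t$ with $m(s)>\frac34$ and $m(t)<\frac14$.
This gives $Z(s)-Z(t)>\frac38$, a contradiction.
Hence $\lambda-\mu\le16C_N'T$.
\end{proof}

\begin{theorem}\label{thm.localJN}
Let $S^-\subset\Omega\times(0,t_*)$ and $S^+\subset\Omega\times(t_*,T)$ be compact sets of positive measure.
There exist $C$ and $\eps>0$ with the following property.
If the weak supersolution $u$ does not vanish almost everywhere in $S^-$, then there is $c\in\R$ such that
\[
|S^-\cap\{v>c+\lambda\}|+|S^+\cap\{v<c-\lambda\}|\le Ce^{-2\eps\lambda}
\]
for every $\lambda>0$.
\end{theorem}

\begin{proof}
Choose $\Omega'$ and $d$ with $S^-_d\subset\Omega'\times(0,t_*)$ and $S^+_d\subset\Omega'\times(t_*,T)$.
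Let
\[
\delta(\lambda)=\min\{1,|S^-\cap\{v>\lambda\}|\}
\quad\text{and}\quad
\delta'(\mu)=\min\{1,|S^+\cap\{v<\mu\}|\}.
\]
If both are positive, the two lemmas above give
$\lambda+C\log\delta(\lambda)\le M+\mu-C\log\delta'(\mu)$.
Hence $c=\sup_\lambda(\lambda+C\log\delta(\lambda))$ is finite,
$\delta(c+\lambda)\le e^{-\lambda/C}$ and $\delta'(c-\lambda)\le e^{(M-\lambda)/C}$.
This proves the claim for $\lambda>M$, and for smaller $\lambda$ it is trivial.
\end{proof}

\section{Harnack's inequality and the growth condition}\label{sec.harnack}

Let $u$ be a weak solution and $w=\pm v$.
If $e^{\eps w}\in\Ll$ for some $\eps>0$, then Lemma~\ref{lem.chain} applies to $e^{qw}$ for every $q\ge2$.
Since $q(q\mp1)\ge q^2/2$, it gives
\begin{equation}\label{eq.power}
\frac d{dt}\int e^{qw}\varphi
\le\int e^{qw}\Bigl(\partial_t\varphi+q|A\cdot D\varphi|-\frac{q^2}2E\varphi\Bigr)
\end{equation}
for Lipschitz functions $\varphi\ge0$ with compact support in space.
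We run Moser's iteration with a single cutoff function, because the cost of a cutoff function need not be polynomial in its inverse width.

\begin{lemma}\label{lem.mean}
Let $0<\eps\le1$, let $S$ be compact, and assume that $e^{\eps w}$ is integrable in a neighbourhood of $S_d\subset\Omega_T$.
Then
\[
\esssup_Se^{\eps w}\le C\iint_{S_d}e^{\eps w},
\qquad C=C(n,g,h,\eps,d,|S_d|).
\]
\end{lemma}

\begin{proof}
After multiplying $u$ by a constant, we may assume that the integral equals one.
Take $\zeta$ from Lemma~\ref{lem.cutoff} with $\theta=\eps/(n+2)$ and support in $S_d$.
Let $U=\zeta e^w$ and $N_q=\max\{1,\|U\|_q\}$, which is finite for $q<\infty$ by Lemma~\ref{lem.chain}.
For $\varphi=\zeta^q$, the right-hand side of \eqref{eq.power} is at most
\[
\int U^q\Bigl(q\frac{|\partial_t\zeta|}\zeta+\frac{q^2}2h\Bigl(\frac{2|D\zeta|}\zeta\Bigr)-\frac{q^2}2g(|Dw|)\Bigr).
\]
Let $\beta=(n+2)/(n+1)<\kappa$.
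By \eqref{eq.sobolev}, \eqref{eq.cutoff} and H\"older's inequality,
\[
\|U^q\|_\kappa\le Cq^2\iint U^q\zeta^{-\theta}
=Cq^2\iint U^{q-\theta}e^{\theta w}
\le Cq^2\|U^{q-\theta}\|_\beta\le Cq^2N_{q\beta}^q .
\]
Thus $N_{q\kappa}\le(Cq^2)^{1/q}N_{q\beta}$ for $q\ge2$.
Iteration gives $N_\infty\le CN_{2\beta}<\infty$.
Since $N_{2\beta}\le N_\infty^{1-\eps/(2\beta)}$, we conclude that $N_\infty\le C$.
\end{proof}

\begin{theorem}\label{thm.harnack}
Assume \eqref{eq.structure} and \eqref{eq.growth}.
Let $S^-\subset\Omega\times(0,t_*)$ and $S^+\subset\Omega\times(t_*,T)$ be compact.
There exists a constant $C=C(n,g,h,\Omega_T,S^-,S^+)$ such that
\[
\esssup_{S^-}u\le C\essinf_{S^+}u
\]
for every weak solution $u\ge0$ in $\Omega_T$.
\end{theorem}

\begin{proof}
We may assume that $u$ does not vanish almost everywhere in $S^-$.
For small $d$, Theorem~\ref{thm.localJN} applies to $S^\pm_{2d}$.
It gives $c$, and $\eps\le1$, with
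\[
\iint_{S^-_{2d}}e^{\eps(v-c)}+\iint_{S^+_{2d}}e^{\eps(c-v)}\le C .
\]
By Lemma~\ref{lem.mean}, we have $v\le c+C$ almost everywhere in $S^-$ and $v\ge c-C$ almost everywhere in $S^+$.
\end{proof}

The assumptions are sharp already for equations without coefficients.

\begin{theorem}\label{thm.iff}
Let $H:\R^n\to[0,\infty)$ be convex with $H(0)=0$, and let
\[
g(r)=\min_{|\xi|=r}H(\xi)\qquad\text{and}\qquad h(r)=\max_{|\xi|\le r}H(\xi).
\]
The conclusion of Theorem~\ref{thm.harnack} holds for the weak solutions with $A\in\partial H(Dv)$, for all choices of $\Omega_T$ and $S^\pm$, if and only if $g$ and $h$ satisfy \eqref{eq.growth}.
\end{theorem}

\begin{proof}
We have $A\cdot Dv=H(Dv)+H^*(A)\ge g(|Dv|)+h^*(|A|)$, so the sufficiency is Theorem~\ref{thm.harnack}.
The counterexamples below are positive and locally Lipschitz, with $A$ locally bounded.
They are weak solutions by Lemma~\ref{lem.mollify}, whose proof does not use \eqref{eq.growth}.

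Suppose that the first condition fails.
By convexity and compactness, there are a unit vector $e$ and a constant $C_0$ with $H(re)\le C_0r$ for all $r>0$.
If $A\in\partial H(re)$, then $0\le A\cdot e\le C_0$, and $u=\exp(r(e\cdot x+tA\cdot e))$ is a solution.
For $s<t$ and $e\cdot(x-y)>C_0(t-s)$, the quotient $u(x,s)/u(y,t)$ tends to infinity with $r$.

Suppose that the first condition holds and the second fails.
By convexity, $h(r)$ is at most the maximum of $H(nre)$ over $e=\pm e_1,\dots,\pm e_n$.
Thus, for one of these vectors, $H_1(r)=H(re)$ has a divergent logarithmic integral.
The numbers $z_j=2^{-j}H_1(2^j)$ increase to infinity and $\sum_j2^{-j}\log z_j=\infty$, where we sum over large $j$.
It follows that $\sum_j2^{-j}\log(z_j/z_{j-1})=\infty$.

For $z\ge0$, let $\ell(z)\ge0$ be the largest $r$ with $z\in\partial H_1(r)$.
The function $\ell$ is nondecreasing, and $\ell(z)\le2^j$ if $z<z_j$.
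Hence, for every $\mu>0$,
\[
\int_0^\infty\frac{dz}{\mu+z\ell(z)}\ge\sum_j2^{-j-1}\log\frac{z_j}{z_{j-1}}=\infty .
\]
We may therefore define a locally Lipschitz function $z(y)$, for all $y>0$, by
$y=\int_0^{z(y)}(\mu+s\ell(s))^{-1}ds$.
It satisfies $z'=\mu+z\ell(z)$ almost everywhere.
In the half-space $y=-e\cdot x>0$, let
\[
v=-\mu t-\int_0^y\ell(z(s))\,ds,\qquad\text{so that}\quad Dv=\ell(z(y))e .
\]
Since $\partial H_1(r)=\{a\cdot e:a\in\partial H(re)\}$, we may let $A(y)$ be the element of least norm in $\partial H(Dv)$ with $A\cdot e=z(y)$.
Then $\dive A+A\cdot Dv=-z'+z\ell(z)=\partial_tv$, and $u=e^v$ is a solution.
It satisfies $u(x,t)=e^{-\mu(t-s)}u(x,s)$, and $\mu$ is arbitrary.
\end{proof}

\section{A global John--Nirenberg inequality}\label{sec.global}

From now on $\Omega=\R^n$, $H$ is a Young function, $L=H^*$, and \eqref{eq.matched} holds.
Then \eqref{eq.structure} holds with $g(r)=\min_{|\xi|=r}H(\xi/\Lambda)$ and $h(r)=\max_{|\xi|\le r}H(\Lambda\xi)$.
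We assume that the integral in \eqref{eq.growth} converges, but its value does not enter the estimates.
In this section $C$ denotes absolute constants.

Let $b=12\Lambda$ and
\[
\phi_\tau(x)=b^{-2}\tau L(bx/\tau),\qquad\tau>0 .
\]
The probability measure $\eta_\tau$ with density proportional to $e^{-\phi_\tau}$ replaces the normalized measure on a cube.
It is a Gaussian for the heat equation.
A function is called positive if it is positive almost everywhere.

\begin{theorem}\label{thm.JN}
Let $u$ be a positive weak supersolution in $\R^n\times(0,T)$.
Let $x,y\in\R^n$, $0<s_0<t_0<T$ and $\tau=(t_0-s_0)/8$.
There exist $c_-,c_+\in\R$ with
\[
c_--c_+=(t_0-s_0)L\Bigl(120\Lambda\frac{y-x}{t_0-s_0}\Bigr)
\]
such that
\[
\eta_\tau(\{v(x+\cdot,s)>c_-+\lambda\})\le\exp\Bigl(n-\frac\lambda{C\Lambda^2}\Bigr)
\]
and
\[
\eta_\tau(\{v(y+\cdot,t)<c_+-\lambda\})\le\exp\Bigl(n-\frac\lambda{C\Lambda^2}\Bigr)
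\]
for every $\lambda>0$ and all good times with $|s-s_0|<\tau$ and $|t-t_0|<\tau$.
Here $C$ is an absolute constant.
\end{theorem}

For $x=y$ we have $c_-=c_+$, and this is a parabolic John--Nirenberg inequality for $-\log u$ on time slices.
The proof is given after two lemmas.

The function $u(x,\tau t)$, with the field $\tau A(x,\tau t)$, satisfies \eqref{eq.matched} for the Hamiltonian $\tau H$.
This change turns $\phi_\tau$ into $\phi_1$, so we assume that $\tau=1$.
Let $G=\int e^{-\phi_1}$.
The identity $H(DL(a))+L(a)=a\cdot DL(a)$ and an integration by parts give
\begin{equation}\label{eq.phi}
\partial_\tau\phi_\tau=-b^{-2}H(bD\phi_\tau)
\quad\text{and}\quad
\int\bigl(H(bD\phi_1)+L(bx)\bigr)e^{-\phi_1}=b^2nG .
\end{equation}
Moreover, $\phi_2(x)\ge\frac12\phi_2(x)=\phi_1(x/2)$, and thus
\begin{equation}\label{eq.volume}
\int e^{-\phi_2}\le\int e^{-\phi_2/2}=2^nG .
\end{equation}

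It is convenient to work with bounded functions.
For $M\ge8$, let $\psi_M(s)=M\tanh(s/M)$, $w=\psi_M(v)$ and $B=\psi_M'(v)A$.
We have $0<\psi_M'\le1$ and $|\psi_M''|\le\frac14\psi_M'$.
If $\psi\in C^2(\R)$ and $|\psi''|\le\frac14\psi'$, then $\Psi=\psi\circ\psi_M$ satisfies $|\Psi''|\le\frac12\Psi'$.
Lemma~\ref{lem.chain} with $a=2/M$, \eqref{eq.matched} and convexity give
\begin{equation}\label{eq.M}
\partial_t\psi(w)\ge\dive(\psi'(w)B)+\psi'(w)\bigl(H(6Dw/b)+L(6B/b)\bigr).
\end{equation}
This family of inequalities is preserved by translations, and by passing to $-w(x,-t)$ and $B(x,-t)$.
The two lemmas use only \eqref{eq.M} and the boundedness of $w$.

For a compactly supported probability density $\rho\in W^{1,1}(\R^n)$, let
\[
I(\rho)=\int H\Bigl(\frac{bD\rho}{3\rho}\Bigr)\rho
\qquad\text{and}\qquad
J(\rho)=I(\rho)+\int L\Bigl(\frac{bx}2\Bigr)\rho .
\]
By Jensen's inequality, $I$ does not increase under convolution with a probability measure.

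\begin{lemma}\label{lem.transport}
Let $\rho_0$ and $\rho_1$ be such densities, let $z\in\R^n$, and let $s$ and $t$ be good times with $1\le t-s\le10$.
Then
\[
\int w(\cdot,s)\rho_0\le\int w(z+\cdot,t)\rho_1+10\bigl(J(\rho_0)+J(\rho_1)+L(bz)\bigr).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that the densities are smooth.
Let $X$ and $Y$ be independent random vectors with densities $\rho_0$ and $\rho_1$.
For $s\le r\le t$ and $\theta=(r-s)/(t-s)$, let $\varphi(\cdot,r)$ be the density of $X_r=(1-\theta)X+\theta(Y+z)$.
The function $\varphi$ is smooth and has compact support.
For almost every $r$, Young's inequality and convexity give
\begin{align*}
\int w\,\partial_r\varphi
&=\mathbb E\Bigl(Dw(X_r,r)\cdot\frac{Y+z-X}{t-s}\Bigr)\\
&\ge-\int H(6Dw/b)\varphi-\mathbb E\bigl(L(bX/2)+L(bY/2)+L(bz/2)\bigr).
\end{align*}
Similarly,
\[
-\int B\cdot D\varphi\ge-\int L(6B/b)\varphi-\int H\Bigl(\frac{bD\varphi}{6\varphi}\Bigr)\varphi .
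\]
If $\theta\le\frac12$, then $\varphi$ is a convolution of the density of $(1-\theta)X$ with a probability measure, and the last integral is at most $I(\rho_0)$.
If $\theta\ge\frac12$, it is at most $I(\rho_1)$.
We test \eqref{eq.M}, for $\psi(w)=w$, with $\varphi$ and integrate from $s$ to $t$.
The terms containing $Dw$ and $B$ cancel, and the claim follows.
\end{proof}

Let $\zeta_R$ be the function in Lemma~\ref{lem.cutoff} for the ball $\{|x|\le R\}$, with $b=12\Lambda$, $\theta=\frac12$ and $\sigma=0$.
Then
\begin{equation}\label{eq.tail}
\zeta_RH(bD\log\zeta_R)\le\mathbf 1_{\{|x|>R\}} .
\end{equation}
Let $\eta^R$ be the probability density proportional to $\zeta_Re^{-\phi_1}$.
By \eqref{eq.phi} and \eqref{eq.tail}, we have $J(\eta^R)\le Cb^2n$ for large $R$.

\begin{lemma}\label{lem.level}
Let $s$ and $t$ be good times with $2\le t-s\le3$, and assume that $\delta=\eta_1(\{w(\cdot,s)>\lambda\})>0$.
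Then
\[
\lambda\le\int w(\cdot,t)\eta^R+Cb^2\Bigl(n+\log\frac1\delta\Bigr)
\]
for all sufficiently large $R$.
\end{lemma}

\begin{proof}
Let $q=b^{-2}$, and define $f$ and $f'$ by \eqref{eq.f} with $w$ in place of $v$.
For $s\le r\le s+1$, let $\phi=\phi_{1+r-s}$, $\zeta=\zeta_R$,
\[
Z(r)=\int fe^{-\phi}\zeta\qquad\text{and}\qquad\rho_r=\frac{fe^{-\phi}\zeta}{Z(r)} .
\]
Note that $\phi\ge\phi_2$.
We take $R$ so large that $Z(s)\ge\delta G/4$ and $\int_{|x|>R}e^{-\phi_2}\le\delta G$.

Since $D\log f=q(1-f)Dw$, convexity gives $f'H(6Dw/b)\ge qfH(bD\log f)$.
By Young's inequality,
\[
|B\cdot(D\log\zeta-D\phi)|\le L(6B/b)+\tfrac12H(bD\phi)+\tfrac12H(bD\log\zeta).
\]
We test \eqref{eq.M}, for $\psi(w)=f$, with $e^{-\phi}\zeta$.
Using $f'\le qf$ and $-\partial_r\phi=qH(bD\phi)$, we obtain
\begin{align*}
Z'&\ge q\int\Bigl(H(bD\log f)+\tfrac12H(bD\phi)-\tfrac12H(bD\log\zeta)\Bigr)fe^{-\phi}\zeta\\
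&\ge\frac q2\int\bigl(H(bD\log f)+H(bD\phi)+H(bD\log\zeta)\bigr)fe^{-\phi}\zeta-q\delta G\\
&\ge qI(\rho_r)Z-q\delta G .
\end{align*}
Hence $\widetilde Z=Z+q\delta G(r-s)$ is nondecreasing.
Since $q\le\frac18$, it follows that $Z\ge\delta G/8$, and $\widetilde Z\le2Z\le2^{n+1}G$ by \eqref{eq.volume}.
With $\ell=\log(2^{n+3}/\delta)$, we conclude that
\[
\int_s^{s+1}I(\rho_r)\,dr\le\frac2q\int_s^{s+1}\frac{\widetilde Z'}{\widetilde Z}\,dr\le2b^2\ell .
\]

Fix a good time $r\in(s,s+1)$ with $\rho_r\in W^{1,1}$ and $I(\rho_r)\le2b^2\ell$.
By Jensen's inequality and \eqref{eq.volume},
\[
b^{-2}\int L(bx/2)\rho_r=\frac12\int\phi_2\rho_r
\le\log\int e^{\phi_2/2}\rho_r\le\log\frac{2^nG}Z\le\ell ,
\]
so that $J(\rho_r)\le3b^2\ell$.
Since $f\le e^{q(w-\lambda)}$, we also have
\[
q\int(\lambda-w(\cdot,r))\rho_r\le\int\rho_r\log\frac1f
\le\log\int\frac{\rho_r}f\le\log\frac{2^nG}Z\le\ell .
\]
The claim follows from Lemma~\ref{lem.transport}, applied to $\rho_r$ and $\eta^R$ between the times $r$ and $t$.
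\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.JN}]
Let $s$ and $t$ be as in the statement, so that $6<t-s<10$.
Assume that
\[
\delta=\eta_1(\{v(x+\cdot,s)>\lambda\})>0
\quad\text{and}\quad
\delta'=\eta_1(\{v(y+\cdot,t)<\mu\})>0 .
\]
Choose good times $s'\in(s+2,s+\frac52)$ and $t'\in(t-\frac52,t-2)$.
For large $R$, Lemma~\ref{lem.level}, Lemma~\ref{lem.transport} and the time reversal of Lemma~\ref{lem.level} give
\begin{align*}
\psi_M(\lambda)&\le\int w(x+\cdot,s')\eta^R+Cb^2(n-\log\delta),\\
\int w(x+\cdot,s')\eta^R&\le\int w(y+\cdot,t')\eta^R+Cb^2n+10L(b(y-x)),\\
\int w(y+\cdot,t')\eta^R&\le\psi_M(\mu)+Cb^2(n-\log\delta').
\end{align*}
Let $\Gamma=8L(10b(y-x)/8)$, which is the required value of $c_--c_+$.
By convexity, $10L(b(y-x))\le\Gamma$.
Adding the inequalities and letting $M\to\infty$, we arrive at
\[
\lambda+C\Lambda^2\log\delta\le\mu+\Gamma+C\Lambda^2(n-\log\delta').
\]
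Let $c_-$ be the supremum of the left-hand side over all admissible $s$ and $\lambda$.
It is finite, since $v$ is finite almost everywhere.
Both estimates follow with $c_+=c_--\Gamma$.
\end{proof}

\section{Harnack's inequality for doubling Hamiltonians}

In this section we assume in addition that $H(2\xi)\le c_HH(\xi)$ for every $\xi\in\R^n$.
Then $H$ has polynomial growth and \eqref{eq.growth} holds.
We denote the essential upper and lower limits of a function $u$ at a point by $u^*$ and $u_*$, so that $u_*\le u\le u^*$ almost everywhere.

Let $K=\{L\le n\}$ and $|\xi|_K=\sup_{a\in K}a\cdot\xi$.
Then $|\xi|_K\le H(\xi)+n$.
From now on $\|\cdot\|_q$ refers to the measure $dx/|K|$ on $\R^n$.
The sharp anisotropic Sobolev inequality, due to Gromov, see \cite{CNV}, states that
$n\|f\|_{n/(n-1)}\le\bigl\||Df|_K\bigr\|_1$ for $f\in W^{1,1}(\R^n)$ and every symmetric convex body $K$.
With H\"older's inequality it gives
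\begin{equation}\label{eq.nash}
n\|f\|_1^{1+1/n}\le\|f\|_{1/2}^{1/n}\,\bigl\||Df|_K\bigr\|_1 .
\end{equation}
If $k$ is the Minkowski functional of $K$, then $L\ge n(k-1)$.
Hence
\begin{equation}\label{eq.GK}
G\le e^n\int e^{-nk/b}=e^nn!\,(b/n)^n|K|\le(eb)^n|K| .
\end{equation}

\begin{lemma}\label{lem.globalmean}
Let $u$ be a positive weak solution in $\R^n\times(-1,r_1)$ with $r_1>0$.
Let $w=\pm v$ and $0<\eps<1$, and assume that $\int e^{\eps w(\cdot,r)}\,d\eta_1\le e^{2n}$ for almost every $r$.
Then $w^*(0,0)\le Cn$, where $C=C(\Lambda,c_H,\eps)$.
\end{lemma}

\begin{proof}
Let $\Phi_d(x)=dL(x/(bd))$, so that $\partial_d\Phi_d=-H(bD\Phi_d)$.
The conjugates of $\Phi_d$ and of $2\eps^{-1}\phi_1(2\,\cdot)$ are $dH(b\,\cdot)$ and $2\eps^{-1}b^{-2}H(\frac14\eps b\,\cdot)$.
By the doubling condition, there is $d_*=d_*(\Lambda,c_H,\eps)\le\frac12$ with
\begin{equation}\label{eq.steep}
\Phi_d(x)\ge2\eps^{-1}\phi_1(2x)\qquad\text{for }0<d\le d_* .
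\end{equation}
Fix $0<r_0<\min\{r_1,d_*/4\}$ and let
\[
M_q(d)=\esssup_{r_0-d<r<r_0}\|e^{w(\cdot,r)-\Phi_d}\|_q,\qquad0<d\le d_* .
\]
This is nondecreasing in $d$, and $M_\eps(d_*)\le e^{Cn}$ by \eqref{eq.steep} and \eqref{eq.GK}.

By Lemma~\ref{lem.mean}, applied on translates of a fixed cylinder, and by the convexity of $\phi_1$, we have
\[
\eps w(x,r)\le C'+\max_{|z|\le2}\phi_1(x+z)\le C''+\phi_1(2x)
\]
for almost every $x$ and $-\frac12<r<r_0$.
The constants $C'$ and $C''$ depend on $n$, $H$ and $r_1-r_0$, and we use this bound only qualitatively.
Together with \eqref{eq.steep}, it shows that $e^{w-\Phi_d}$ decays exponentially in space, uniformly in time.
In particular, $M_q(d)<\infty$ for $0<q\le\infty$.

Let $q\ge2$, $0<d<d'\le d_*$ and $\Delta=(d'-d)/q$.
Fix a good time $t\in(r_0-d,r_0)$.
For $t-\Delta\le r\le t$, let
\[
\Phi=\Phi_{d+q(t-r)},\qquad f=e^{q(w-\Phi)}\qquad\text{and}\qquad Y(r)=\|f(\cdot,r)\|_1 .
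\]
We apply \eqref{eq.power} with $\varphi=e^{-q\Phi}\zeta_R$.
Here $\partial_r\varphi=-q^2H(bD\Phi)\varphi$ and
\[
q|A\cdot D\log\varphi|\le\frac{q^2}2\Bigl(L(A/\Lambda)+\tfrac12H(bD\Phi)+\tfrac12H(bD\log\zeta_R)\Bigr).
\]
By \eqref{eq.tail}, the contribution of the last term vanishes as $R\to\infty$.
Thus
\begin{align*}
Y'&\le-\frac{q^2}2\bigl\|f\bigl(H(Dw/\Lambda)+H(bD\Phi)\bigr)\bigr\|_1\\
&\le-q\Bigl\|fH\Bigl(\frac{Dw-D\Phi}{2\Lambda}\Bigr)\Bigr\|_1
\le-\frac1{2\Lambda}\bigl\||Df|_K\bigr\|_1+qnY .
\end{align*}
In particular, $Y$ is nonincreasing.
Since $\|f\|_{1/2}\le M_{q/2}(d')^q$, inequality \eqref{eq.nash} implies
\[
\bigl(e^{qr}Y^{-1/n}\bigr)'\ge\frac{e^{qr}}{2\Lambda}M_{q/2}(d')^{-q/n}.
\]
Integration over $(t-\Delta,t)$, where $q\Delta\le\frac12$, gives
\[
M_q(d)\le\Bigl(\frac{bq}{d'-d}\Bigr)^{n/q}M_{q/2}(d').
\]
We iterate this with $q=2^j$ and the gaps $2^{-j}(d'-d)$, $j\ge1$, and obtain
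\[
M_\infty(d)\le\Bigl(\frac{16b}{d'-d}\Bigr)^nM_1(d')
\le\Bigl(\frac{16b}{d'-d}\Bigr)^nM_\infty(d')^{1-\eps}M_\eps(d_*)^\eps .
\]
A second iteration, along $(1-2^{-j})d_*$, uses the finiteness of $M_\infty(d_*)$ and yields
\[
\log M_\infty(d_*/2)\le Cn\sum_{j=1}^\infty j(1-\eps)^{j-1}\le Cn .
\]
This proves the claim, since $r_0-d_*/2<0<r_0$ and $\Phi_{d_*/2}(0)=0$.
\end{proof}

\begin{theorem}\label{thm.LY}
Assume \eqref{eq.matched} with a doubling Young function $H$, and let $u$ be a positive weak solution in $\R^n\times(0,T)$.
Then
\[
u^*(x,s)\le\Bigl(\frac{et}s\Bigr)^{Cn}
\exp\Bigl((t-s)L\Bigl(120\Lambda\frac{y-x}{t-s}\Bigr)\Bigr)u_*(y,t)
\]
for all $x,y\in\R^n$ and $0<s<t<T$, where $C=C(\Lambda,c_H)$.
\end{theorem}

\begin{proof}
Assume first that $t\le2s$.
A change of the time scale does not affect $c_H$, so we may take $t-s=8$.
Apply Theorem~\ref{thm.JN} with $s_0=s$ and $t_0=t$, and write its bound as $e^{n-2\eps\lambda}$ with $\eps=\eps(\Lambda)<1$.
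By Cavalieri's principle, the integral of $e^{\eps(v(x+\cdot,r)-c_-)}$ with respect to $\eta_1$ is at most $1+e^n\le e^{2n}$ for good times with $|r-s|<1$.
The same holds for $e^{\eps(c_+-v(y+\cdot,r))}$ when $|r-t|<1$.
Lemma~\ref{lem.globalmean}, applied to translates of $e^{-c_\mp}u$, gives
\[
v^*(x,s)\le c_-+Cn\qquad\text{and}\qquad v_*(y,t)\ge c_+-Cn .
\]
This is the claim.
In general, we divide the segment from $(x,s)$ to $(y,t)$ into $\lceil\log_2(t/s)\rceil$ parts on each of which time at most doubles, and use $u_*\le u^*$ at the division points.
The velocity is the same on all parts, so the terms containing $L$ add up to the one in the claim.
\end{proof}

The heat kernel satisfies $u(0,s)=(t/s)^{n/2}u(0,t)$, so the exponent cannot be of smaller order in $n$.
In contrast with Theorem~\ref{thm.JN}, the constant cannot be independent of $H$.

\begin{example}\label{ex.doubling}
Write $x=(x_1,x')\in\R\times\R^3$, and let $H(\xi)=|\xi_1|^p/p+|\xi'|^2/2$.
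For $\delta>0$, the function $U(x')=(1+|x'|^2/\delta^2)^{-1/2}$ satisfies $-\Delta U=3\delta^{-2}U^5$.
Hence $u=e^{x_1+t}U$ solves \eqref{eq.main} with
\[
A=(V,D\log U),\qquad V=1+3\delta^{-2}U^4 .
\]
Condition \eqref{eq.matched} holds with $\Lambda=2$ provided that $V\ge2^{-p}/p+(V/2)^{p'}/p'$, where $p'=p/(p-1)$.
Since $1\le V\le1+3\delta^{-2}$, this is true for large $p$.
The quotient $u(0,1)/u(e_2,2)$ tends to infinity as $\delta\to0$, while $L(240e_2)$ does not depend on $p$.
\end{example}

Finally, if $L$ is doubling as well, Theorem~\ref{thm.harnack} is scale invariant in the geometry of the equation.

\begin{corollary}
Assume \eqref{eq.matched} with both $H$ and $L$ doubling.
Let $\mathcal E_\tau$ be the ellipsoid of maximal volume in $\{x:\tau L(x/\tau)\le1\}$.
If $u\ge0$ is a weak solution in the interior of $2\mathcal E_\tau\times(0,5\tau)$, then
\[
\esssup_{\mathcal E_\tau\times[\tau,2\tau]}u\le C\essinf_{\mathcal E_\tau\times[3\tau,4\tau]}u ,
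\]
where $C$ depends only on $n$, $\Lambda$ and the two doubling constants.
\end{corollary}

\begin{proof}
A change of the time scale and a linear change of the spatial variables preserve the assumptions and their constants.
Thus we may assume that $\tau=1$ and that $\mathcal E_1$ is the unit ball.
By John's theorem, $\{L\le1\}\subset\sqrt n\,\mathcal E_1$, and hence $H(\xi)\le1$ for $|\xi|\le n^{-1/2}$.
Convexity and doubling give $H(\xi)+L(\xi)\le C(|\xi|+|\xi|^p)$ for some $p>1$, and by duality $H(\xi)\ge C^{-1}|\xi|^{p'}-C$.
Here $C$ and $p$ depend only on the stated quantities.
Consequently \eqref{eq.structure} holds with functions $g$ and $h$ that depend only on them, and Theorem~\ref{thm.harnack} applies.
\end{proof}

\end{document}
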